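\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Lt}{\widetilde L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the global well-posedness\\
of the 3D axisymmetric resistive MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hassainia's global well-posedness theorems for the
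inviscid resistive MHD system with axisymmetric data, in the Sobolev spaces
$H^s\times H^{s-2}$, $s>5/2$, and in the critical Besov spaces
$B^{3/p+1}_{p,1}\times B^{3/p-1}_{p,1}$, $2\le p\le\infty$. One chain of a priori
estimates covers all cases. It reaches the Lipschitz bound through energy
inequalities, the maximum principle and the ordinary heat equation, with no
commutator estimate and no paraproduct. It also shows that
$\|\omega/r\|_{L^{3,1}}$ grows at most linearly in time.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the incompressible magnetohydrodynamic (MHD) system
with no viscosity and with unit resistivity,
\begin{equation}\label{MHD}
\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla P=b\cdot\nabla b,\qquad t\in\R_+,\ x\in\R^3,\\
\partial_t b+v\cdot\nabla b-\Delta b=b\cdot\nabla v,\\
\Div v=\Div b=0,\qquad (v,b)|_{t=0}=(v_0,b_0).
\end{cases}
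\end{equation}
The unknowns are the velocity $v$ and the magnetic field $b$, and we write
$\omega=\curl v$. The pressure is $P=(-\Delta)^{-1}\Div\Div(v\otimes v-b\otimes b)$;
see \eqref{pressure} for the meaning of this formula for bounded fields. We study
solutions which, in cylindrical coordinates, have the form
\begin{equation}\label{form}
v=v^r(t,r,z)\,e_r+v^z(t,r,z)\,e_z,\qquad b=b^\theta(t,r,z)\,e_\theta .
\end{equation}

For $b=0$ these are the axisymmetric Euler flows without swirl. Their global
regularity goes back to Ukhovskii and Yudovich \cite{UY}. Shirota and Yanagisawa
\cite{SY} reached $H^s$, $s>5/2$, and Danchin \cite{Dan} worked under the Lorentz
condition $\omega_0/r\in L^{3,1}$. The critical Besov spaces were treated by Abidi,
Hmidi and Keraani \cite{AHK}, and the coupling with a diffusing temperature by Hmidi
and Rousset \cite{HR}.

For MHD, Lei \cite{Lei} constructed global solutions of the form \eqref{form} with
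viscosity and no resistivity. System \eqref{MHD} was solved globally by Hassainia
\cite{Has}. Maafa and Zerguine \cite{MZ} followed her scheme to get bounds uniform in
a small viscosity. Li and Pan \cite{LP} and Xing \cite{Xing} studied more general
systems by energy methods, for the smoother class of $H^m$ data with $m\ge3$.

Our aim is to prove the two theorems of \cite{Has} by a shorter route. The first
concerns sub-critical data.

\begin{theorem}\label{thm1}
Let $s>5/2$ and let $(v_0,b_0)\in H^s\times H^{s-2}$ be divergence-free fields of the
form \eqref{form}, with $b_0^\theta/r\in L^2\cap L^\infty$. Then \eqref{MHD} has a
unique global solution with
\[
v\in\CC(\R_+;H^s),\qquad b\in\CC(\R_+;H^{s-2})\cap\Lt^1_\loc(\R_+;H^s).
\]
It satisfies $b/r\in L^\infty(\R_+;L^2\cap L^\infty)$.
\end{theorem}

The second concerns critical data.

\begin{theorem}\label{thm2}
Let $p\in[2,\infty]$. Let $v_0\in L^2\cap B^{3/p+1}_{p,1}$ and $b_0\in L^2$ be
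divergence-free fields of the form \eqref{form}, with $\omega_0^\theta/r\in L^{3,1}$
and $b_0^\theta/r\in L^2\cap L^\infty$.
\begin{itemize}
\item If $p=\infty$ and $b_0\in B^{3/\sigma-1}_{\sigma,1}$ for some
$\sigma\in[2,\infty]$, then \eqref{MHD} has a unique global solution with
\[
v\in\CC(\R_+;B^1_{\infty,1}),\qquad
b\in\CC(\R_+;B^{3/\sigma-1}_{\sigma,1})\cap L^1_\loc(\R_+;B^1_{\infty,1}).
\]
\item If $p<\infty$ and $b_0\in B^{3/p-1}_{p,1}$, then \eqref{MHD} has a unique global
solution with
\[
v\in\CC(\R_+;B^{3/p+1}_{p,1}),\qquad
b\in\CC(\R_+;B^{3/p-1}_{p,1})\cap L^1_\loc(\R_+;B^{3/p+1}_{p,1}).
\]
\end{itemize}
In either case $\omega/r\in L^\infty_\loc(\R_+;L^{3,1})$ and
$b/r\in L^\infty(\R_+;L^2\cap L^\infty)$.
\end{theorem}

\begin{remark}~
\begin{enumerate}[label=\rm(\roman*)]
\item These are Theorems 1.1 and 1.2 of \cite{Has}, where $\sigma<\infty$. In the arXiv
version, the conclusion for $p=\infty$ is printed with $B^{3/\sigma-1}_{p,1}$. The
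intended space is that of the datum, as stated above and in \cite{MZ}.
\item The proof gives, with $C_0$ depending only on the data,
\[
\|\omega(t)/r\|_{L^{3,1}}\le C_0(1+t),\qquad
\|v(t)\|_{B^1_{\infty,1}}\le\exp\exp\big(C_0(1+t)^2\big).
\]
The corresponding bounds in \cite{Has} contain one and four exponentials.
\item Uniqueness is proved in the classes as stated. The competing solution need not
be symmetric or of finite energy.
\end{enumerate}
\end{remark}

Let us describe the argument and what it owes to earlier work. As in \cite{Lei,Has},
we start from the equations for $\Omega=\omega^\theta/r$ and $\Gamma=b^\theta/r$,
\begin{equation}\label{OG}
\partial_t\Omega+v\cdot\nabla\Omega=-2\Gamma\partial_z\Gamma,\qquad
\partial_t\Gamma+v\cdot\nabla\Gamma=\mathcal L\Gamma,\qquad
\mathcal L:=\Delta+\frac2r\partial_r .
\end{equation}
In \cite{Has}, the bound on $\Omega$ uses an axisymmetric commutator estimate and a
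Nash--De Giorgi estimate, both from \cite{HR}. The bound on $\omega$ uses a second
commutator estimate, and the bound on $v$ an argument of Serfati \cite{Ser}. The
Lipschitz bound is then proved twice: by a logarithmic Sobolev inequality for
Theorem~\ref{thm1}, and by the paradifferential estimates of \cite{AHK} for
Theorem~\ref{thm2}. We replace these tools by four observations.

\begin{enumerate}
\item The Biot--Savart law gives $|v|\le C_0(1+M)(1+r)$, where
$M=\sup_t\|\Omega\|_{L^{3,1}}$, and the energy inequalities control
$(1+r)\nabla\Gamma$ in $L^2_{t,x}$. So $v\cdot\nabla\Gamma$ is just a square
integrable source. One energy estimate for $\partial_z\Gamma$, weighted by $t$, then
bounds $M$ in terms of $\sqrt{1+M}$. Differentiating the equation of $\Gamma$ and using
the dissipation of $b$ is familiar for smooth data; see \cite{LP} and
\cite[Proposition 3.2]{Xing}, which needs $\nabla\Gamma_0\in L^2$ and
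$\Omega_0\in L^2\cap L^6$. Our version needs neither condition.

\item The convection term in the equation of $b$ can also be treated as a source. The
resulting inequality for $\|b\|_{L^1_tB^1_{\infty,1}}$ is again sublinear.

\item For the Lipschitz bound we keep the vorticity decomposition of \cite{AHK}, which
builds on \cite{Vis,HK}. We write each piece as the curl of a transported one-form, as
in the classical Weber formulation of the Euler equations. All the estimates on the
pieces then follow from the maximum principle. We handle the gradient of the
stretching term much as Danchin and Jeong do in \cite[Section 3.1]{DJ}.

\item The product law for the Lorentz force, \cite[Proposition A.1]{Has}, follows in a
few lines from Meyer's telescoping series \cite{Mey}.
\end{enumerate}

Section~\ref{sec:tools} lists the textbook facts that we use; none of them involves
axisymmetry. Section~\ref{sec:axi} treats the geometry of the fields \eqref{form}.
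Sections~\ref{sec:apriori} and~\ref{sec:lip} contain the a priori estimates, and both
theorems are deduced in Section~\ref{sec:proof}. The product law is proved in the
appendix.

\section{Tools and function spaces}\label{sec:tools}

We write $X\lesssim Y$ for $X\le CY$, where $C$ depends at most on the indices of the
spaces involved. We set $H^\infty=\bigcap_mH^m(\R^3)$ and denote by $\PP$ the Leray
projector. Vectors and matrices carry the Euclidean norm.

\subsection*{Besov spaces}
Fix a radial $\chi\in\CC_c^\infty(\R^3)$ with $\chi=1$ for $|\xi|\le3/4$ and $\chi=0$ for
$|\xi|\ge4/3$. Put $S_k=\chi(2^{-k}D)$ for $k\ge0$, $S_{-1}=0$, and
$\Delta_k=S_{k+1}-S_k$ for $k\ge-1$. The Besov and Chemin--Lerner norms are
\[
\|g\|_{B^s_{p,q}}=\big\|\big(2^{ks}\|\Delta_kg\|_{L^p}\big)_k\big\|_{\ell^q},\qquad
\|g\|_{\Lt^\rho_TB^s_{p,q}}
=\big\|\big(2^{ks}\|\Delta_kg\|_{L^\rho(0,T;L^p)}\big)_k\big\|_{\ell^q}.
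\]
Thus $H^s=B^s_{2,2}$ and $\Lt^1_TB^s_{p,1}=L^1_TB^s_{p,1}$. We use Bernstein's
inequalities and the resulting embeddings freely; see \cite[Chapter 2]{BCD}. For
divergence-free $v$ they give
$\|\Delta_kv\|_{L^\infty}\lesssim2^{-k}\|\Delta_k\omega\|_{L^\infty}$ when $k\ge0$. Hence
$\|v\|_{L^\infty}\lesssim2^{3N/2}\|v\|_{L^2}+2^{-N}\|\omega\|_{L^\infty}$ for all
$N\ge0$, and so
\begin{equation}\label{GN}
\|v\|_{L^\infty}\lesssim\|v\|_{L^2}+\|v\|_{L^2}^{2/5}\|\omega\|_{L^\infty}^{3/5}.
\end{equation}

Let $p,q\in[1,\infty]$ and $s\in\R$. Since
$\|e^{t\Delta}\Delta_kg\|_{L^p}\lesssim e^{-c4^kt}\|\Delta_kg\|_{L^p}$ for $k\ge0$
\cite[Lemma 2.4]{BCD}, the solution of $\partial_tb-\Delta b=F$ satisfies
\begin{equation}\label{heat}
\|b\|_{\Lt^\infty_TB^{s-2}_{p,q}}+\|b\|_{\Lt^1_TB^s_{p,q}}
\lesssim(1+T)\big(\|b_0\|_{B^{s-2}_{p,q}}+\|F\|_{L^1_TB^{s-2}_{p,q}}\big).
\end{equation}
For $s>0$ and $\Div v=0$ we also have \cite[Corollary 2.86 and Lemma 2.100]{BCD}
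\begin{gather}
\|gh\|_{B^s_{p,q}}\lesssim\|g\|_{L^\infty}\|h\|_{B^s_{p,q}}
+\|h\|_{L^\infty}\|g\|_{B^s_{p,q}},\label{tame}\\
\big\|\big(2^{ks}\|[v\cdot\nabla,\Delta_k]v\|_{L^p}\big)_k\big\|_{\ell^q}
\lesssim\|\nabla v\|_{L^\infty}\|v\|_{B^s_{p,q}}.\label{comm}
\end{gather}
These last two inequalities are used only in Proposition~\ref{prop:pers}, once the
Lipschitz bound is known.

\subsection*{The Lorentz space}
With $g^*$ the decreasing rearrangement of $|g|$, let
$\|g\|_{L^{3,1}}=\int_0^\infty\tau^{-2/3}g^*(\tau)\,d\tau$. This is a rearrangement
invariant norm. It is monotone in $|g|$ and satisfies Fatou's lemma. The
Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{HL}
\sup_x\int|x-y|^{-2}|g(y)|\,dy\lesssim\|g\|_{L^{3,1}}.
\end{equation}
From $g^*(\tau)\le\min(\tau^{-1/2}\|g\|_{L^2},\tau^{-1/6}\|g\|_{L^6})$ and Sobolev's
inequality we get
\begin{equation}\label{interp}
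\|g\|_{L^{3,1}}\lesssim\|g\|_{L^2}^{1/2}\|\nabla g\|_{L^2}^{1/2}.
\end{equation}
Applied to each dyadic block, this yields $B^{1/2}_{2,1}\hookrightarrow L^{3,1}$.

\subsection*{Transport estimate and local existence}
Let $v\in\CC([0,T];H^\infty)$ be divergence-free, and let $\mathcal E$ be $L^p$ or
$L^{3,1}$. The flow of $v$ preserves measure. Integrating along it, we see that
$|\partial_tg+v\cdot\nabla g|\le\mu(t)|g|+|H|$ with $\mu\ge0$ implies
\begin{equation}\label{transport}
\|g(t)\|_{\mathcal E}\le e^{\int_0^t\mu}
\big(\|g(0)\|_{\mathcal E}+\|H\|_{L^1_t\mathcal E}\big).
\end{equation}

Finally, we use the classical local theory. \emph{For divergence-free data in
$H^\infty$, system \eqref{MHD} has a unique maximal solution in
$\CC^1([0,T^*);H^\infty)$, and if $T^*<\infty$ then
$\int_0^{T^*}\|\nabla(v,b)\|_{L^\infty}dt=\infty$.} This is the usual consequence of the
energy inequality
$\frac d{dt}\|(v,b)\|_{H^m}^2\le C_m\|\nabla(v,b)\|_{L^\infty}\|(v,b)\|_{H^m}^2$, $m\ge3$.
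See \cite[Chapter 3]{MB} for the method and \cite{CKS,FO} for sharper criteria for MHD.

\section{Axisymmetric flows}\label{sec:axi}

Write $x=(x_1,x_2,z)$ and $Jw=e_z\times w$, so that $Jx=re_\theta$. Let $\bar x=(0,0,z)$
be the projection of $x$ on the axis. We call a field \emph{meridional} if it has the
form of $v$ in \eqref{form}, and \emph{azimuthal} if it has the form of $b$.
Equivalently,
\[
v(Rx)=Rv(x),\qquad b(Rx)=(\det R)\,Rb(x)
\]
for every orthogonal matrix $R$ fixing $e_z$. Hence $S_k$ and $\Delta_k$ preserve both
classes, and the curl of a meridional field is azimuthal. By uniqueness, smooth
solutions of \eqref{MHD} keep the form \eqref{form}. On the axis, a continuous
azimuthal field vanishes and a continuous meridional field is parallel to $e_z$.

Differentiating with respect to the angle of rotation, we find
$(Jx\cdot\nabla)w=Jw$ for $w$ in either class. In particular $|Jw|\le r|\nabla w|$. So,
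for $v$ meridional and $a=\alpha Jx$ azimuthal,
\begin{equation}\label{hardy}
\frac{|v^r|}{r}\le|\nabla v|,\qquad|\alpha|=\frac{|a|}{r}\le|\nabla a|,\qquad
a\cdot\nabla v=\alpha Jv=\frac{v^r}{r}\,a .
\end{equation}
If $a\in H^\infty$, its second Cartesian component is $a_2=x_1\alpha$, and therefore
\begin{equation}\label{division}
\alpha(x)=\int_0^1(\partial_1a_2)(\tau x_1,x_2,z)\,d\tau .
\end{equation}
Since $\int_0^1\tau^{-1/2}d\tau<\infty$, we have $\alpha\in H^\infty$. Likewise
$v^r/r=v_1/x_1\in H^\infty$ if $v\in H^\infty$. Formula \eqref{division} also shows that
if $\widehat a$ is supported in a ball centered at the origin, then so is
$\widehat\alpha$, in the same ball.

Now let $(v,b)$ be a smooth solution of the form \eqref{form}, with $b=\Gamma Jx$ and
$\omega=\Omega Jx$. The Lorentz force is the meridional field
\begin{equation}\label{force}
f:=b\cdot\nabla b=J(\Gamma b)=-r\Gamma^2e_r,\qquad
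\curl f=-\partial_z(\Gamma^2)Jx=-2\Gamma\partial_zb .
\end{equation}
By \eqref{hardy}, the vorticity and the magnetic field satisfy
\begin{gather}
\partial_t\omega+v\cdot\nabla\omega=\frac{v^r}{r}\,\omega+\curl f,\label{vort}\\
\partial_tb-\Delta b=F:=b\cdot\nabla v-v\cdot\nabla b=-(v\cdot\nabla\Gamma)Jx .\label{eqb}
\end{gather}
Since $\Delta(\Gamma Jx)=(\mathcal L\Gamma)Jx$, these equations give \eqref{OG}. From
$(\partial_i\Gamma)Jx=\partial_ib-\Gamma Je_i$ and $|\Gamma|\le|\nabla b|$ we obtain
\begin{equation}\label{pointwise}
r|\nabla\Gamma|\lesssim|\nabla b|,\qquad|F|\lesssim|v||\nabla b| .
\end{equation}

We need two lemmas. The first inequality of the next one is well known
\cite{SY,Dan}. The second comes from the same computation.

\begin{lemma}\label{lem:BS}
Let $v\in H^\infty$ be meridional and divergence-free, with $\curl v=\Omega Jx$. Then
\[
|v^r(x)|\lesssim r\|\Omega\|_{L^{3,1}},\qquad
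|v(x)|\lesssim\|v\|_{L^2}+(1+r)\|\Omega\|_{L^{3,1}} .
\]
\end{lemma}

\begin{proof}
We have $v(x)=\int K(x-y)\times\omega(y)\,dy$ with $K(\xi)=-\xi/(4\pi|\xi|^3)$, and
\[
|K(\xi)-K(\zeta)|\,|\zeta|\lesssim|\xi-\zeta|\big(|\xi|^{-2}+|\zeta|^{-2}\big).
\]
Indeed, use the mean value theorem if $|\xi-\zeta|\le|\zeta|/2$, and the triangle
inequality otherwise. If $x_0$ lies on the axis, then
$|\omega(y)|\le|x_0-y||\Omega(y)|$. Taking $\xi=x-y$ and $\zeta=x_0-y$, we deduce from
\eqref{HL} that
\[
|v(x)-v(x_0)|\lesssim|x-x_0|\,\|\Omega\|_{L^{3,1}}\qquad\text{for all }x\in\R^3 .
\]
Averaging over $|x-x_0|\le1$ gives $|v(x_0)|\lesssim\|v\|_{L^2}+\|\Omega\|_{L^{3,1}}$.
Both claims follow on choosing $x_0=\bar x$, because $v(\bar x)$ is parallel to $e_z$.
\end{proof}

The second lemma says that smoothing is compatible with division by $r$. Bounds of
this kind are commonly used to regularize axisymmetric data; see \cite{BD}.

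\begin{lemma}\label{lem:cut}
Let $a\in L^2+L^\infty$ be azimuthal and let $\mathcal E$ be $L^2$, $L^\infty$ or
$L^{3,1}$. Then $\|(S_ka)/r\|_{\mathcal E}\lesssim\|a/r\|_{\mathcal E}$, uniformly in $k$.
\end{lemma}

\begin{proof}
By scaling we may take $k=0$. Let $g$ be the Schwartz kernel of $S_0$ and put
$\psi(x)=(1+|x|)^{-4}\in L^1$. Note that $r(y)\le r(x)+|x-y|$. If $r(x)\ge1$, this gives
\[
|g(x-y)|\,r(y)\lesssim r(x)\psi(x-y).
\]
If $r(x)\le1$, we subtract $S_0a(\bar x)=0$ and use the mean value theorem:
\[
|g(x-y)-g(\bar x-y)|\,r(y)\lesssim r(x)\psi(x-y).
\]
In both cases $|S_0a|/r\lesssim\psi*(|a|/r)$, and Minkowski's inequality ends the proof.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section and the next, $(v,b)\in\CC^1([0,T];H^\infty)$ is a solution of
\eqref{MHD} of the form \eqref{form}. The letter $C_0$ denotes constants that depend
only on an upper bound for
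\begin{equation}\label{data}
\|v_0\|_{L^2\cap B^1_{\infty,1}}+\|b_0\|_{L^2\cap B^{-1}_{\infty,1}}
+\|\Omega_0\|_{L^{3,1}}+\|\Gamma_0\|_{L^2\cap L^\infty}.
\end{equation}
We put $\Phi_1(T)=\exp(C_0(1+T)^2)$ and $\Phi_{l+1}=\exp\Phi_l$. As $C_0$ may increase
from line to line, a fixed power of $(1+T)\Phi_l(T)$ is again bounded by $\Phi_l(T)$.

We begin with the standard energy bounds.

\begin{proposition}\label{prop:energy}
We have $\|\Gamma(t)\|_{L^m}\le\|\Gamma_0\|_{L^m}$ for $m=2$ and $m=\infty$, and
\[
\|(v,b)\|_{L^\infty_TL^2}+\|\nabla b\|_{L^2_TL^2}
+\|(1+r)\nabla\Gamma\|_{L^2_TL^2}\le C_0 .
\]
\end{proposition}

\begin{proof}
Testing \eqref{MHD} with $(v,b)$ gives
$\frac d{dt}\|(v,b)\|_{L^2}^2+2\|\nabla b\|_{L^2}^2=0$. By \eqref{pointwise}, this also
controls $r\nabla\Gamma$. For a function $g(r,z)$ in $H^\infty$ and an even integer
$m\ge2$,
\begin{equation}\label{diss}
\int g^{m-1}\mathcal Lg\,dx=-(m-1)\int g^{m-2}|\nabla g|^2dx
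-\frac{4\pi}m\int_\R g^m|_{r=0}\,dz .
\end{equation}
So, by \eqref{OG}, $\|\Gamma\|_{L^m}$ is nonincreasing and
$2\|\nabla\Gamma\|_{L^2_TL^2}^2\le\|\Gamma_0\|_{L^2}^2$. Letting $m\to\infty$ gives the
bound in $L^\infty$.
\end{proof}

The next proposition is the key estimate.

\begin{proposition}\label{prop:Omega}
We have $\|\Omega\|_{L^\infty_TL^{3,1}}+\|v^r/r\|_{L^\infty_TL^\infty}\le C_0(1+T)$.
\end{proposition}

\begin{proof}
Let $M=\|\Omega\|_{L^\infty_TL^{3,1}}$, which is finite, and let $G=\partial_z\Gamma$.
Lemma~\ref{lem:BS} gives $|v|\le C_0(1+M)(1+r)$. By Proposition~\ref{prop:energy},
\[
\|v\cdot\nabla\Gamma\|_{L^2_TL^2}\le C_0(1+M),\qquad\|G\|_{L^2_TL^2}\le C_0 .
\]
Since $\partial_z$ commutes with $\mathcal L$, we have
$\partial_tG-\mathcal LG=-\partial_z(v\cdot\nabla\Gamma)$. We test this with $G$,
integrate by parts on the right and use \eqref{diss} with $m=2$. This yields
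\[
\frac d{dt}\|G\|_{L^2}^2+\|\nabla G\|_{L^2}^2\le\|v\cdot\nabla\Gamma\|_{L^2}^2 .
\]
Multiplying by $t$ and integrating, we get
\[
\int_0^Tt\|\nabla G\|_{L^2}^2dt\le\|G\|_{L^2_TL^2}^2+T\|v\cdot\nabla\Gamma\|_{L^2_TL^2}^2
\le C_0\big(1+T(1+M)^2\big).
\]
Then \eqref{interp} and H\"older's inequality give
\begin{align*}
\|G\|_{L^1_TL^{3,1}}&\lesssim\Big(\int_0^Tt^{-1/2}dt\Big)^{1/2}
\Big(\int_0^T\|G\|_{L^2}^2dt\Big)^{1/4}\Big(\int_0^Tt\|\nabla G\|_{L^2}^2dt\Big)^{1/4}\\
&\le C_0\big(T^{1/4}+T^{1/2}(1+M)^{1/2}\big).
\end{align*}
On the other hand, \eqref{transport} applied to the first equation of \eqref{OG} gives
\[
M\le\|\Omega_0\|_{L^{3,1}}+2\|\Gamma_0\|_{L^\infty}\|G\|_{L^1_TL^{3,1}} .
\]
Young's inequality now yields $M\le C_0(1+T)$. The bound on $v^r/r$ follows from
Lemma~\ref{lem:BS}.
\end{proof}

From now on we write
\[
A:=\|v^r/r\|_{L^1_TL^\infty},\qquad\text{so that}\qquad e^A\le\Phi_1(T).
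\]
A second sublinear inequality gives the Lipschitz bound for the magnetic field.

\begin{proposition}\label{prop:b}
We have $\|b\|_{L^1_TB^1_{\infty,1}}+\|v\|_{L^\infty_TL^\infty}\le\Phi_1(T)$.
\end{proposition}

\begin{proof}
Let $\beta=1+\|b\|_{L^1_TB^1_{\infty,1}}$, which is finite. Then
$\|\nabla b\|_{L^1_TL^\infty}\lesssim\beta$. By \eqref{force}, \eqref{vort} and
\eqref{transport},
\[
\|\omega\|_{L^\infty_TL^\infty}\le e^A\big(\|\omega_0\|_{L^\infty}
+2\|\Gamma_0\|_{L^\infty}\|\nabla b\|_{L^1_TL^\infty}\big)\le\Phi_1(T)\beta .
\]
Hence $\|v\|_{L^\infty_TL^\infty}\le\Phi_1(T)\beta^{3/5}$ by \eqref{GN}. Using
\eqref{pointwise}, H\"older's inequality and Proposition~\ref{prop:energy}, we get
\[
\|F\|_{L^1_TL^{16/5}}\lesssim\|v\|_{L^\infty_TL^\infty}
\|\nabla b\|_{L^1_TL^2}^{5/8}\|\nabla b\|_{L^1_TL^\infty}^{3/8}
\le\Phi_1(T)\beta^{39/40}.
\]
Since $16/5>3$, we have $L^{16/5}\hookrightarrow B^{-1}_{\infty,1}$. So \eqref{heat},
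applied to \eqref{eqb}, gives $\beta\le\Phi_1(T)\beta^{39/40}$. Therefore
$\beta\le\Phi_1(T)$, and the bound on $v$ follows.
\end{proof}

\section{Lipschitz bound of the velocity}\label{sec:lip}

\subsection{Vorticity decomposition}
For $0\le t\le T$ and $j\ge-1$, set
\[
V(t)=\int_0^t\|\nabla v\|_{L^\infty}d\tau,\qquad
c_j=2^j\big(\|\Delta_jv_0\|_{L^\infty}+\|\Delta_jf\|_{L^1_TL^\infty}\big).
\]
Since $f=J(\Gamma b)$, the product law (Proposition~\ref{prop:product}) and
Proposition~\ref{prop:b} give
\begin{equation}\label{cj}
\sum_jc_j\lesssim\|v_0\|_{B^1_{\infty,1}}
+\|\Gamma_0\|_{L^\infty}\|b\|_{L^1_TB^1_{\infty,1}}\le\Phi_1(T).
\end{equation}

\begin{proposition}\label{prop:dec}
There is a decomposition $\omega=\sum_{j\ge-1}\omega_j$, converging uniformly on
$[0,T]\times\R^3$, such that for all $j,k\ge-1$ and $t\le T$,
\[
\|\Delta_k\omega_j\|_{L^\infty_tL^\infty}
\lesssim c_j\min\big(e^A,\;2^{-|k-j|}e^{4V(t)}\big).
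\]
\end{proposition}

\begin{proof}
Let $u_j$ be the solution of the linear transport system
\begin{equation}\label{oneform}
\partial_tu+v\cdot\nabla u+\sum_{l=1}^3(u\cdot e_l)\nabla v_l=\Delta_jf,\qquad
u(0)=\Delta_jv_0,
\end{equation}
where $(e_l)$ is the Cartesian basis. It is smooth with bounded derivatives, and it is
meridional by uniqueness. So $\omega_j:=\curl u_j$ is azimuthal. The left side of
\eqref{oneform} equals $\partial_tu+\nabla(u\cdot v)-v\times\curl u$. Taking the curl and
using \eqref{hardy}, we find
\begin{equation}\label{piece}
\partial_t\omega_j+v\cdot\nabla\omega_j=\lambda\omega_j+\Delta_j\curl f,\qquad
\omega_j(0)=\Delta_j\omega_0,\qquad\lambda:=v^r/r .
\end{equation}
By \eqref{vort}, the remainder $\omega-\sum_{j<n}\omega_j$ solves the same equation with
datum $(I-S_n)\omega_0$ and source $(I-S_n)\curl f$. It tends to zero uniformly by
\eqref{transport}.

Next we differentiate \eqref{piece}:
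\[
(\partial_t+v\cdot\nabla)\partial_i\omega_j=-\partial_iv\cdot\nabla\omega_j
+\lambda\partial_i\omega_j+(\partial_i\lambda)\omega_j+\partial_i\Delta_j\curl f .
\]
We have $r\nabla\lambda=\nabla v^r-\lambda e_r$. So \eqref{hardy} gives
$|\lambda|\le|\nabla v|$ and
\[
|\nabla\lambda||\omega_j|=r|\nabla\lambda|\,\frac{|\omega_j|}{r}
\le2|\nabla v||\nabla\omega_j| .
\]
Therefore $|(\partial_t+v\cdot\nabla)\nabla\omega_j|\le4|\nabla v||\nabla\omega_j|
+|\nabla\Delta_j\curl f|$. We apply \eqref{transport} in $L^\infty$ to \eqref{oneform}, to
\eqref{piece} and to this inequality. With Bernstein's inequality for the data and the
sources, we get
\[
\|u_j(t)\|_{L^\infty}\le2^{-j}c_je^{V(t)},\qquad
\|\omega_j(t)\|_{L^\infty}\lesssim c_je^A,\qquad
\|\nabla\omega_j(t)\|_{L^\infty}\lesssim2^jc_je^{4V(t)} .
\]
The middle estimate gives the first bound of the proposition. For the second, use
$\|\Delta_k\omega_j\|_{L^\infty}\lesssim2^k\|u_j\|_{L^\infty}$ if $k\le j$, and
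$\|\Delta_k\omega_j\|_{L^\infty}\lesssim2^{-k}\|\nabla\omega_j\|_{L^\infty}$ if $k>j$.
\end{proof}

\subsection{Lipschitz bound}
We conclude by Vishik's summation argument \cite{Vis}.

\begin{proposition}\label{prop:lip}
We have $V(T)+\|v\|_{\Lt^\infty_TB^1_{\infty,1}}\le\Phi_2(T)$.
\end{proposition}

\begin{proof}
In Proposition~\ref{prop:dec}, use the first bound when $|k-j|\le6V(t)$ and the second
otherwise. Since $2^6>e^4$, this gives
$\sum_k\|\Delta_k\omega_j\|_{L^\infty_tL^\infty}\lesssim c_je^A(1+V(t))$. Summing in $j$
and using \eqref{cj}, we obtain
\[
V'(t)\lesssim\|v\|_{\Lt^\infty_tB^1_{\infty,1}}
\lesssim\|v\|_{L^\infty_tL^2}+\sum_{k\ge0}\|\Delta_k\omega\|_{L^\infty_tL^\infty}
\le\Phi_1(T)\big(1+V(t)\big).
\]
The result follows from Gronwall's lemma.
\end{proof}

\section{Sub-critical and critical regularities}\label{sec:proof}

\subsection{Persistence of regularity}
One statement serves both theorems.

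\begin{proposition}\label{prop:pers}
Let $s>1$, $p\in[2,\infty)$ and $q\in[1,\infty)$, and write $B^s=B^s_{p,q}$. Let $(v,b)$
be as in Section~\ref{sec:apriori}. Then
\[
\|v\|_{\Lt^\infty_TB^s}+\|b\|_{\Lt^\infty_TB^{s-2}}+\|b\|_{\Lt^1_TB^s}\le\Phi_3(T),
\]
where $C_0$ now also depends on $s,p,q$ and on a bound for
$\|v_0\|_{B^s}+\|b_0\|_{B^{s-2}}$.
\end{proposition}

\begin{proof}
Let $X(t)=\|v\|_{\Lt^\infty_tB^s}$ and
$Y(t)=\|b\|_{\Lt^\infty_tB^{s-2}}+\|b\|_{\Lt^1_tB^s}$. Since
$F_i=\sum_l\partial_l(b_lv_i-v_lb_i)$, estimate \eqref{tame} gives
\[
\|F\|_{B^{s-2}}\lesssim\|v\|_{L^\infty}\|b\|_{B^{s-1}}+\|b\|_{L^\infty}\|v\|_{B^s}.
\]
Splitting frequencies at $2^N$, we have
$\|b\|_{L^1_tB^{s-1}}\lesssim2^{N(s+1/2)}T\|b\|_{L^\infty_TL^2}+2^{-N}Y(t)$. We insert
these bounds in \eqref{heat} and recall that $\|v\|_{L^\infty_TL^\infty}\le\Phi_1(T)$.
Choosing $2^N$ of size $\Phi_1(T)$, large enough to absorb the term in $Y$, we get
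\begin{equation}\label{Y}
Y(t)\le\Phi_1(T)\Big(1+\int_0^t\|b\|_{L^\infty}X\,d\tau\Big).
\end{equation}

For the velocity, we write
\[
(\partial_t+v\cdot\nabla)\Delta_kv=[v\cdot\nabla,\Delta_k]v
+\Delta_k(I-\PP)(v\cdot\nabla v)+\PP\Delta_kf .
\]
Here $\PP$ is bounded on $L^p$, and
$(I-\PP)(v\cdot\nabla v)=\nabla\Delta^{-1}\sum_{i,l}\partial_iv_l\,\partial_lv_i$. Treating
the block $k=-1$ separately and using \eqref{tame}, we find
\[
\|(I-\PP)(v\cdot\nabla v)\|_{B^s}\lesssim\|v\cdot\nabla v\|_{L^p}
+\sum_{i,l}\|\partial_iv_l\,\partial_lv_i\|_{B^{s-1}}
\lesssim\|\nabla v\|_{L^\infty}\|v\|_{B^s}.
\]
So \eqref{transport}, \eqref{comm} and Proposition~\ref{prop:product} give
\[
X(t)\lesssim\|v_0\|_{B^s}+\|\Gamma_0\|_{L^\infty}Y(t)
+\int_0^t\|\nabla v\|_{L^\infty}X\,d\tau .
\]
We substitute \eqref{Y} and apply Gronwall's lemma. By Propositions~\ref{prop:b}
and~\ref{prop:lip}, $X(T)\le\Phi_3(T)$. Then \eqref{Y} bounds $Y(T)$.
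\end{proof}

\subsection{Existence}
The quantity \eqref{data} is finite under the hypotheses of either theorem. For
Theorem~\ref{thm2} this follows from $B^{3/p\pm1}_{p,1}\hookrightarrow B^{\pm1}_{\infty,1}$.
For Theorem~\ref{thm1} we use $H^s\hookrightarrow B^1_{\infty,1}$, the embeddings
$H^{s-2}\hookrightarrow B^{1/2}_{2,1}\hookrightarrow B^{-1}_{\infty,1}\cap L^{3,1}$, and
the inequality $|\Omega_0|\le|\nabla\omega_0|$ from \eqref{hardy}.

The data $(S_nv_0,S_nb_0)$ belong to $H^\infty$ and have the form \eqref{form}. Their
Besov norms are bounded uniformly in $n$, and by Lemma~\ref{lem:cut} so is
\eqref{data}. By Propositions~\ref{prop:b} and~\ref{prop:lip} and the continuation
criterion, the corresponding smooth solutions $(v^n,b^n)$ are global. They satisfy all
the preceding estimates uniformly in $n$. We use Proposition~\ref{prop:pers} with the
indices $(s,2,2)$ for Theorem~\ref{thm1}, and $(3/p+1,p,1)$ for Theorem~\ref{thm2} with
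$p<\infty$.

The difference $(w,h,\pi)=(v-\tilde v,\,b-\tilde b,\,P-\tilde P)$ of two solutions
satisfies
\begin{equation}\label{diff}
\begin{cases}
\partial_tw+\tilde v\cdot\nabla w-\tilde b\cdot\nabla h+\nabla\pi
=h\cdot\nabla b-w\cdot\nabla v,\\
\partial_th+\tilde v\cdot\nabla h-\tilde b\cdot\nabla w-\Delta h
=h\cdot\nabla v-w\cdot\nabla b .
\end{cases}
\end{equation}
For smooth solutions we test with $(w,h)$. The terms in $\tilde v$, $\tilde b$ and $\pi$
cancel, and
\[
\frac d{dt}\|(w,h)\|_{L^2}^2\lesssim\|\nabla(v,b)\|_{L^\infty}\|(w,h)\|_{L^2}^2 .
\]
Hence $(v^n,b^n)$ is a Cauchy sequence in $\CC([0,T];L^2)$ for every $T$. Its limit
$(v,b)$ solves \eqref{MHD} and has the form \eqref{form}.

By Bernstein's inequality, each dyadic block converges in $\CC([0,T];L^p)$ for all
$p\ge2$. So Fatou's lemma transfers the Chemin--Lerner bounds to $(v,b)$. As $q<\infty$,
the bounds in $\Lt^\infty_T$ make the dyadic series converge uniformly in time, which
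gives the continuity in time. The bounds on $\nabla b$ in $L^2_TL^2$, on $\omega/r$ and
on $b/r$ also pass to the limit. Indeed these norms are convex and satisfy Fatou's
lemma, so they are lower semicontinuous under weak convergence in $L^2_\loc$.

This proves all the existence assertions except the continuity of $b$ when $p=\infty$.
In that case, note that $F=b\cdot\nabla v-v\cdot\nabla b\in L^2_TL^2$, because
$v\in L^\infty_TW^{1,\infty}$ and $b\in L^2_TH^1$. Therefore
$b-e^{t\Delta}b_0\in\CC([0,T];H^1)$. Since
$H^1\hookrightarrow B^{1/2}_{2,1}\hookrightarrow B^{3/\sigma-1}_{\sigma,1}$ and the heat
semigroup is strongly continuous on the last space, we obtain
$b\in\CC([0,T];B^{3/\sigma-1}_{\sigma,1})$.

\subsection{Uniqueness}
On $[0,T]$, each class in the two theorems is contained in the class
\begin{equation}\label{class}
v\in\CC([0,T];B^1_{\infty,1}),\qquad
b\in\CC([0,T];B^{-1}_{\infty,1})\cap L^1_TB^1_{\infty,1},
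\end{equation}
and we prove uniqueness there. Note that $b\in L^2_TL^\infty$, because
$\|b\|_{L^\infty}^2\lesssim\|b\|_{B^{-1}_{\infty,1}}\|b\|_{B^1_{\infty,1}}$. For
finite-energy solutions, the $L^2$ estimate above is all that is needed. To avoid
assuming finite energy we localize it, using the norm
$\|g\|_\ul=\sup_y\|g\|_{L^2(\{|x-y|\le1\})}$.

We first make the pressure precise by the usual splitting of the Newton kernel. Write
$1/(4\pi|x|)=E_1+E_2$, where $E_1$ is the product of $1/(4\pi|x|)$ with a test function
equal to $1$ near the origin. With $Q=v\otimes v-b\otimes b$,
\begin{equation}\label{pressure}
\nabla P=\sum_{i,l}\big(\nabla\partial_iE_1*\partial_lQ_{il}
+\nabla\partial_i\partial_lE_2*Q_{il}\big).
\end{equation}
The distribution $\nabla^2E_1$ has compact support. Its Fourier transform is bounded,
since $-\Delta E_1-\delta$ is a test function. Also $\nabla^3E_2\in L^1$. So convolution
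with either kernel is bounded for $\|\cdot\|_\ul$.

(In Theorem~\ref{thm1}, and in Theorem~\ref{thm2} with $p<\infty$, formula
\eqref{pressure} is automatic. Indeed $v(t)-v_0+\int_0^t\PP\Div Q\,d\tau$ is harmonic and
lies in $W^{-1,p}$, with $p=2$ in Theorem~\ref{thm1}, so it vanishes. For $p=\infty$ a
normalization of the pressure is necessary, as the example $v=te_z$, $b=0$, $P=-z$
shows.)

Let $(v,b)$ and $(\tilde v,\tilde b)$ be two solutions in the class \eqref{class} with
the same data. We keep the notation of \eqref{diff} and set
\[
W(t)=1+\|(v,b,\tilde v,\tilde b)(t)\|_{W^{1,\infty}}\in L^1(0,T),\qquad
D(t)=\|(w,h)(t)\|_\ul .
\]
The field $h$ solves the heat equation with zero datum and a source in $L^1_TL^\infty$.
Hence $h\in\CC([0,T];L^\infty)$, and $D$ is bounded. The local energy equality for the
heat equation applies to $h$ and gives $\nabla h\in L^2_TL^2_\loc$.

Formula \eqref{pressure} sees only the symmetric part of $Q$. So $\nabla\pi$ is given by
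\eqref{pressure} with $Q_{il}$ replaced by
\[
Q'_{il}=w_l(v+\tilde v)_i-h_l(b+\tilde b)_i,\qquad
\sum_l\partial_lQ'_{il}=w\cdot\nabla(v+\tilde v)_i-h\cdot\nabla(b+\tilde b)_i .
\]
It follows that $\|\nabla\pi\|_\ul\lesssim WD$. In particular, every term in the first
equation of \eqref{diff} lies in $L^1_TL^2_\loc$.

Fix a test function $\phi_0\ge0$ equal to $1$ on the unit ball, and let
$\phi=\phi_0(\cdot-y)$. We may test \eqref{diff} with $\phi\,(w,h)$. With
$\rho=|w|^2+|h|^2$, this gives
\begin{align*}
\frac12\frac d{dt}\int\phi\rho
&\le C\|\nabla(v,b)\|_{L^\infty}\int\phi\rho
+\int\nabla\phi\cdot\Big(\frac\rho2\,\tilde v-(w\cdot h)\,\tilde b\Big)
+\frac12\int|h|^2\Delta\phi-\int\phi\,w\cdot\nabla\pi\\
&\lesssim WD^2 .
\end{align*}
Integrating in time and taking the supremum over $y$, we get
$D(t)^2\lesssim\int_0^tWD^2d\tau$. Hence $D=0$. This completes the proofs of
Theorems~\ref{thm1} and~\ref{thm2}. \qed

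\appendix
\section{Appendix}

It remains to prove the product law. The proof uses only formula \eqref{division} and
Lemma~\ref{lem:cut}.

\begin{proposition}\label{prop:product}
Let $b=\Gamma Jx\in\CC([0,T];H^\infty)$ be azimuthal. For $s>0$, $p\in[2,\infty]$ and
$q\in[1,\infty]$,
\[
\|\Gamma b\|_{\Lt^1_TB^s_{p,q}}\lesssim
\|\Gamma\|_{L^\infty_TL^\infty}\|b\|_{\Lt^1_TB^s_{p,q}} .
\]
\end{proposition}

\begin{proof}
Write $S_kb=\Gamma_kJx$, so that $\Gamma_{-1}=0$. By Lemma~\ref{lem:cut},
$\|\Gamma_k\|_{L^\infty}\lesssim\|\Gamma\|_{L^\infty}$. By \eqref{division},
$\Gamma_k\to\Gamma$ uniformly, and $\widehat{\Gamma_k}$ is supported in
$\{|\xi|\le2^{k+1}\}$. Now
\[
\Gamma b=\Gamma^2Jx=\sum_{k\ge-1}(\Gamma_{k+1}^2-\Gamma_k^2)Jx
=\sum_{k\ge-1}(\Gamma_{k+1}+\Gamma_k)\,\Delta_kb ,
\]
and the last series converges uniformly. Its $k$-th term has spectrum in
$\{|\xi|\le2^{k+3}\}$, so $\Delta_j$ annihilates it when $k<j-3$. Hence
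\[
2^{js}\|\Delta_j(\Gamma b)\|_{L^1_TL^p}\lesssim\|\Gamma\|_{L^\infty_TL^\infty}
\sum_{k\ge j-3}2^{(j-k)s}\,2^{ks}\|\Delta_kb\|_{L^1_TL^p} .
\]
Since $s>0$, Young's inequality for sequences gives the result.
\end{proof}

\end{document}
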